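\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xf}{\mathbf{X}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\Mf}{\mathbf{M}}
\newcommand{\cupl}{\mathbf{cup}}
\newcommand{\dmin}{\mathbf{dgm}^{\min}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\dsig}{\mathbf{dgm}^{\smile}_{\bsigma}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\rank}{\operatorname{rank}}

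\title{Persistent cup-length faster than matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The persistent cup-length function is a stable invariant of a filtration that detects multiplicative structure in cohomology. For a $d$-dimensional complex with $n$ simplices, the fastest known algorithm, due to Dey and Rathod, computes it in time $O(dn^4)$.

We give a Monte Carlo algorithm that takes time $O(n^{2.147})$, in every dimension and over every field. The exponent is that of inverting a sparse matrix, and it lies below the matrix multiplication bound $9/4$ for the ordinary barcode. Without fast matrix multiplication the time is $\Ot(n^{2.5})$. If representative cocycles and cycles are supplied, the time is nearly linear in their size as dense vectors.

Over finite fields, we also compute the barcodes of all persistent cup modules in randomized time $n^{9/4+o(1)}$ and in deterministic time $n^{13/4+o(1)}$.
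\end{abstract}

\section{Introduction}

\emph{Persistent homology} summarizes a filtration $\Xf:\X_1\subset\dots\subset\X_N=\X$ of a simplicial complex by its \emph{barcode}. If $\X$ has $n$ simplices, the barcode and its representatives can be computed in time $n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication \cite{MMS,MS}.

The barcode ignores the \emph{cup product}. To recover part of this information, Contessoto, M\'emoli, Stefanou and Zhou \cite{CMSZ} introduced the \emph{persistent cup-length function} $\cupl(\Xf)$. Its value on $[a,b]$ is the largest number of positive-degree classes of $\Hf^*(\X_b)$ whose product has non-zero restriction to $\X_a$. They proved that it is stable and that it separates filtrations with equal barcodes. This paper concerns the cost of computing it.

\subparagraph*{Earlier algorithms for persistent cup products.}
The method of \cite{CMSZ} starts from a family $\bsigma$ of representative cocycles and records the lifetimes of their products in a diagram $\dsig(\Xf)$. By \cite[Thm.~1]{CMSZ}, the function $g=\dsig(\Xf)$ satisfies
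\begin{equation}\label{eq:max}
\cupl(\Xf)(I)=\max_{J\supseteq I}g(J).
\end{equation}
For a filtration with $m$ simplices truncated at dimension $k+1$, the complexity theorem of \cite[\S3.4]{CMSZ} gives time $O(m^{k+3})$. Ivshina, Anikeeva and Zhou \cite{IAZ} revised and implemented this algorithm. Dey and Rathod \cite{DR} gave a deterministic $O(dn^4)$ algorithm over $\Z_2$, where $d=\dim\X$. It computes the barcodes of the \emph{persistent cup modules} studied in \cite{MSZ}, which determine $\cupl(\Xf)$. To our knowledge this is the best previous bound for either problem.

\paragraph*{Our contributions.}
Let $\omega(x)$ be the exponent of multiplying an $n\times n^x$ matrix by an $n^x\times n$ matrix, so that $\omega=\omega(1)$. Let $x_0$ solve $\omega(x_0)=3-x_0$, and put $\mu:=3-x_0$. Casacuberta and Kyng \cite{CK} invert sparse matrices in time $n^{\mu+o(1)}$. Following OpenAI's bound $\omega\le 9/4$ \cite{OAI}, it is now known that
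\[
\omega(x)\le 1+x+\frac1{4x}\qquad(\tfrac12\le x\le1),
\]
in characteristic zero by \cite[Thm.~1.1]{Uz} and over every field by \cite[Thm.~1.2]{ABZ}. Taking $x=(2+\sqrt2)/4$ gives
\[
\mu\le \frac{10-\sqrt2}{4}<2.147.
\]
The bounds available before 2026 already give $\mu<2.214$ \cite{CK}.

Our output is the \emph{minimal cup-length diagram} $\dmin(\Xf)$, the smallest function $g$ satisfying \eqref{eq:max} (Defn.~\ref{def:min}). It involves no choice of representatives. A subscript $k$ means that only products of total degree at most $k$ are counted.

\begin{theorem}[Main theorem]\label{thm:main}
Fix a coefficient field. For a filtration $\Xf$ of a simplicial complex with $n$ simplices, of any dimension, a randomized algorithm computes $\dmin(\Xf)$ and all values of $\cupl(\Xf)$, with high probability, in time
\[
n^{\mu+o(1)}=O(n^{2.147}).
\]
The same bound holds for $\dmin_k(\Xf)$, with $n$ counting only the simplices of dimension at most $k$. With classical matrix multiplication the time is $\Ot(n^{2.5})$.
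\end{theorem}

The algorithm never computes the barcode. It uses only spanning sets for the cocycles and cycles of all the $\X_t$, which we obtain from the row rank profile of the boundary matrix and one sparse inverse. The main technical step is to find that rank profile within the time bound for sparse inversion (Prop.~\ref{prop:profile}).

Several ingredients are borrowed. Testing a multilinear identity on random linear combinations is classical \cite{Sch,Zip,RS}. We use the sparse linear algebra of \cite{Wie,KS,EGGSV,CK}, and the sampling argument of Karger, Klein and Tarjan \cite{KKT} in Karger's matroid form \cite{Kar}. Sparse rank computations were used earlier in persistence by Chen and Kerber \cite{ChK}, whose bound grows with the number of bars reported.

\subparagraph*{A nearly linear time algorithm from representatives.}
If ordinary persistence has already been computed, little work remains.

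\begin{theorem}\label{thm:reps}
Over a fixed finite field, suppose that representative cocycles and representative cycles are given for the $q\ge1$ bars of positive degree. Then $\dmin(\Xf)$ can be computed with high probability in time $\Ot(qn)\le\Ot(n^2)$, without fast matrix multiplication.
\end{theorem}

\subparagraph*{Cup modules and deterministic algorithms.}
We also improve the bound of \cite{DR} for the barcodes computed there, with or without randomness.

\begin{theorem}\label{thm:modules}
Over a fixed finite field, the barcodes of all persistent cup modules of $\Xf$, in all degrees, can be computed with high probability in time $n^{\omega+o(1)}\le n^{9/4+o(1)}$. These barcodes, and hence $\cupl(\Xf)$, can be computed deterministically in time $n^{\omega+1+o(1)}\le n^{13/4+o(1)}$.
\end{theorem}

\subparagraph*{Limits of the results.}
Replacing $\dsig$ by another diagram is necessary for an exponent independent of the dimension, unless the randomized Strong Exponential Time Hypothesis (SETH) fails.

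\begin{theorem}\label{thm:hard}
Fix $k\ge3$ and take coefficients in $\Z_2$. Given a filtration $\Xf$ of a $k$-dimensional complex with $n$ simplices and a family $\bsigma$ of representative cocycles, $\dsig(\Xf)$ can be computed with high probability in time $\Ot(n^{k+1})$. Under SETH, it cannot be computed in time $O(n^{k-\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}

The natural goal beyond Thm.~\ref{thm:main} is time $n^{2+o(1)}$, since the table of values of $\cupl(\Xf)$ can have $\Theta(n^2)$ entries. We reach this bound when representatives are given, and also when the filtration has $n^{o(1)}$ steps (Prop.~\ref{prop:single}). We do not prove it in general; see Rmk.~\ref{rmk:open}.

\medskip
Sections \ref{sec:function} and \ref{sec:diagram} present the constructions and algorithms. The appendices state the cited tools and contain the proofs.

\section{Persistent cup-length function and spanning systems}\label{sec:function}

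In \S\ref{sec:setting} we fix the setting. In \S\ref{sec:systems} we express the persistent cup-length through evaluations of cochains on cycles.

\subsection{Cochains and the cup-length up to a given degree}\label{sec:setting}

Intervals are sets $[a,b]$ of integers with $1\le a\le b\le N$. Fix $k$ with $1\le k\le\dim\X$.

\begin{definition}
Let $\cupl_k(\Xf)([a,b])$ be the largest $\ell\ge1$ for which there are $\ell$ homogeneous classes of positive degree in $\Hf^*(\X_b)$, of total degree at most $k$, whose product restricts to a non-zero class of $\X_a$. The value is $0$ if there is no such $\ell$.
\end{definition}

This function does not increase when the interval grows, and it equals $\cupl(\Xf)$ when $k=\dim\X$. It depends only on the $(k+1)$-skeleton, so we assume $\dim\X\le k+1$. The input is the list of simplices $e$ with their entry times $\ent(e)$, and every step adds at least one simplex.

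From now on, $n$ is the number of simplices of dimension at most $k$, and $m$ is the number of all simplices. Thus $N\le m$, and $m=n$ if $k=\dim\X$. A $(k+1)$-simplex is determined by two of its facets, and a $k$-simplex has at least $2^k$ faces. Hence
\[
m\le n+n^2\qquad\text{and}\qquad k\le\log_2 n .
\]

\subparagraph*{Cup product.}
Order the vertices. Let $C$ be the $n$-dimensional space of cochains of $\X$ of degree at most $k$, not necessarily homogeneous. It is an algebra under
\[
(y\smile z)[w_0,\dots,w_p]=\sum_{i=0}^p y[w_0,\dots,w_i]\cdot z[w_i,\dots,w_p]\qquad(p\le k).
\]
Once the front and back faces of all simplices have been tabulated, a product costs $O(kn)$ field operations. We write $\langle z,c\rangle$ for the value of a cochain on a chain, with different degrees pairing to zero.

\subparagraph*{Fields and running times.}
The notation $\Ot$ hides powers of $\log n$, and therefore also powers of $k$. Time $n^{x+o(1)}$ means time $O(n^{x+\varepsilon})$ for any prescribed $\varepsilon>0$. \emph{With high probability} (w.h.p.) means with failure probability $O(n^{-c})$ for any prescribed $c$.

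Cohomology rings commute with field extensions, and products are multilinear. So all our invariants depend only on the characteristic. The randomized algorithms work in a finite field $F$ with $n^{c'}\le|F|\le n^{O(1)}$, where $c'$ is a sufficiently large constant. One operation in $F$ takes time $\Ot(1)$. In positive characteristic we reach such a field by extension. Characteristic zero is handled by Prop.~\ref{prop:zero}.

\subsection{Spanning systems}\label{sec:systems}

\begin{definition}[Spanning system]
Let $U$ be a list of homogeneous cochains and $\Gamma$ a list of homogeneous chains of $\X$, all with degrees in $\{1,\dots,k\}$. Let every member carry a label $\lambda(\cdot)\in\{1,\dots,N\}$, and put
\[
U_t:=\{u\in U:\lambda(u)\ge t\},\qquad \Gamma_t:=\{\gamma\in\Gamma:\lambda(\gamma)\le t\}.
\]
The pair $(U,\Gamma)$ is a \textbf{spanning system} if, for every $t$,
\begin{itemize}
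\item the members of $U_t$ restrict to cocycles of $\X_t$ whose classes span $\bigoplus_{p=1}^k\Hf^p(\X_t)$, and
\item the members of $\Gamma_t$ are cycles of $\X_t$ whose classes span $\bigoplus_{p=1}^k\Hf_p(\X_t)$.
\end{itemize}
Its \textbf{size} is $\max\{|U|,|\Gamma|,1\}$.
\end{definition}

No linear independence is required, and no cocycle is matched with a cycle.

\begin{example}\label{ex:reps}
Extend the representative cocycle of each bar by zero, and label it by the last index in the bar. Label the representative cycle by the first index in the bar. Doing so in degrees $1,\dots,k$ gives a spanning system.
\end{example}

For $1\le\ell\le p\le k$, let $\Mf^{\ell,p}_t\subseteq\Hf^p(\X_t)$ be spanned by the degree-$p$ products of $\ell$ homogeneous classes of positive degree. With the restriction maps, these spaces form the degree-$p$ part $\Mf^{\ell,p}$ of the \emph{persistent $\ell$-cup module} \cite{MSZ,DR}. Let $W^{\ell,p}_t\subseteq C$ be spanned by the degree-$p$ products of $\ell$ members of $U_t$, with repetitions allowed.

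\begin{proposition}[Evaluation criterion]\label{prop:criterion}
For $a\le b$, the rank of $\Mf^{\ell,p}_b\to\Mf^{\ell,p}_a$ equals the rank of the pairing $\langle\cdot,\cdot\rangle$ on $W_b^{\ell,p}\times\spn\Gamma_a$. Moreover, $\cupl_k(\Xf)([a,b])\ge\ell$ if and only if
\begin{equation}\label{eq:witness}
\langle u_1\smile\dots\smile u_\ell,\gamma\rangle\ne0\quad\text{for some }u_1,\dots,u_\ell\in U_b\text{ and }\gamma\in\Gamma_a .
\end{equation}
\end{proposition}

\section{The minimal cup-length diagram}\label{sec:diagram}

We define the diagram in \S\ref{sec:min} and compute it from a spanning system in \S\ref{sec:walk}. In \S\ref{sec:build} we construct a spanning system from the filtration alone. The two parts are combined in \S\ref{sec:mainalg}.

\subsection{Minimal cup-length diagram}\label{sec:min}

\begin{definition}\label{def:min}
For $\ell\ge1$, let $\mathcal M_\ell$ be the set of inclusion-maximal intervals $I$ with $\cupl_k(\Xf)(I)\ge\ell$. The \textbf{minimal cup-length diagram} is
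\[
\dmin_k(\Xf)(I):=\max\{\ell: I\in\mathcal M_\ell\},\qquad\text{where }\max\emptyset:=0 .
\]
\end{definition}

\begin{proposition}\label{prop:min}
The function $g=\dmin_k(\Xf)$ satisfies $\cupl_k(\Xf)(I)=\max_{J\supseteq I}g(J)$ for all $I$. Any other function $g\ge0$ with this property agrees with $\dmin_k(\Xf)$ wherever the latter is non-zero.
\end{proposition}

\begin{example}
In \cite[\S3.1]{CMSZ}, a real-indexed filtration of the $2$-skeleton of $\mathbb{RP}^2\times\mathbb{RP}^2$ is given two families of representatives. One diagram has value $2$ at $[1,\infty)$, $[2,\infty)$ and $[3,\infty)$. The other has value $2$ only at the first two of these. The minimal diagram has the single point $[1,\infty)$, with value $2$.
\end{example}

\subsection{An algorithm for computing the diagram from a spanning system}\label{sec:walk}

For fixed $a,b,\ell$, one product of random cochains tests all the choices in \eqref{eq:witness} at once. By monotonicity, we only need to test intervals along the boundary of the region $\{\cupl_k\ge\ell\}$.

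\begin{algo}[Diagram from a spanning system]\label{alg:walk}
Let $a_1<\dots<a_r$ be the labels occurring in $\Gamma$, and $b_1<\dots<b_s$ those occurring in $U$.
\begin{enumerate}
\item Choose independent uniform $x_{h,u},y_\gamma\in F$ for $1\le h\le k$, $u\in U$ and $\gamma\in\Gamma$.
\item For all $a\in\{a_i\}$, $b\in\{b_j\}$ and $h,\ell\le k$, compute
\[
c_a=\sum_{\gamma\in\Gamma_a}y_\gamma\gamma,\qquad z^h_b=\sum_{u\in U_b}x_{h,u}u,\qquad \pi^\ell_b=z^1_b\smile\dots\smile z^\ell_b .
\]
\item For each $\ell\le k$, start at $i=j=1$ and repeat the following while $i\le r$ and $j\le s$:
\begin{enumerate}
\item if $a_i>b_j$, increase $j$ by one;
\item otherwise, if $\langle\pi^\ell_{b_j},c_{a_i}\rangle\ne0$, record $[a_i,b_j]$ and increase $j$ by one;
\item otherwise, increase $i$ by one.
\end{enumerate}
Return the maximal recorded intervals as $\mathcal M_\ell$.
\end{enumerate}
\end{algo}

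\begin{proposition}\label{prop:walk}
On a spanning system of size $q$, Alg.~\ref{alg:walk} uses $O(k^2qn)$ field operations and fails with probability at most $2qk(k+1)/|F|$. Over any field, the existence of a spanning system of size $q$ implies $|\mathcal M_\ell|\le q$.
\end{proposition}

Together with Ex.~\ref{ex:reps}, this proves Thm.~\ref{thm:reps}.

\subsection{Constructing a spanning system without the barcode}\label{sec:build}

Order the simplices by entry time, breaking ties arbitrarily. Let $D$ be the $m\times n$ matrix whose row $d_e$ is the boundary of $e$, with $d_e=0$ for a vertex. Then $d_ez=(\delta z)(e)$ for $z\in C$. Each row has at most $k+2$ non-zero entries. We identify rows with their indices.

The \emph{rank profile} of an ordered set of rows consists of those rows that are not in the span of the preceding ones. A \emph{dual family} for an independent set $B$ of rows is a family $(u_f)_{f\in B}$ in $C$ with $d_fu_f=1$ and $d_eu_f=0$ for distinct $e,f\in B$. Given one, put
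\begin{equation}\label{eq:v}
v_j:=\mathbf 1_j-\sum_{f\in B}D_{fj}\,u_f\qquad(1\le j\le n),
\end{equation}
where $\mathbf 1_j$ is the $j$-th unit vector.

\begin{proposition}\label{prop:system}
Let $P$ be the rank profile of $D$ and $(u_f)_{f\in P}$ a dual family. Label each $v_j$ by $N$ and each $u_f$ by $\ent(f)-1$, omitting those with label $0$. Let $U$ consist of the positive-degree homogeneous components of these cochains, with the same labels. Let $\Gamma$ consist of the chains
\[
\gamma_e:=e-\sum_{f\in P}(d_eu_f)\,f\qquad(e\notin P,\ 1\le\dim e\le k),
\]
labelled by $\ent(e)$. Then $(U,\Gamma)$ is a spanning system of size at most $2kn$. It is obtained from the dual family in $O(kn^2)$ field operations.
\end{proposition}

It remains to find $P$ and a dual family. Call a matrix \emph{sparse} if it has $O(n)$ rows, $O(n)$ columns and $\Ot(n)$ non-zero entries. We first show that \emph{some} basis among the rows can be found in nearly quadratic time.

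\begin{lemma}[Extending an independent set]\label{lem:extend}
Any independent set of rows of a sparse matrix can be extended to a maximal independent set of rows in time $\Ot(n^2)$, w.h.p.
\end{lemma}

\begin{lemma}[Dual families]\label{lem:dual}
A dual family for any independent set of rows of $D$ can be computed in time $n^{\mu+o(1)}$, w.h.p.
\end{lemma}

Applying Lem.~\ref{lem:extend} to successive blocks of rows gives a basis that respects the order of the blocks. A single dual family then turns the rank profile problem into small dense problems, one for each block. This leads to the following bound.

\begin{proposition}[Rank profile]\label{prop:profile}
The rank profile of $D$ can be computed in time $n^{\mu+o(1)}$, w.h.p.
\end{proposition}

\subsection{Main algorithm and its complexity}\label{sec:mainalg}

\begin{proposition}[Characteristic zero]\label{prop:zero}
For all but $\Ot(n^2)$ primes $\mathsf p$, the function $\cupl_k(\Xf)$ is the same over $\Z_{\mathsf p}=\Z/\mathsf p\Z$ as over $\Q$.
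\end{proposition}

\begin{algo}[Main algorithm]\label{alg:main}
The input is $\Xf$, the degree bound $k$ and the characteristic.
\begin{enumerate}
\item Construct $F$. In characteristic zero, take $F=\Z_{\mathsf p}$ for a uniformly random prime $\mathsf p\in[n^{c'},2n^{c'}]$.
\item Compute the rank profile $P$ of $D$ and a dual family for $P$.
\item Form the spanning system of Prop.~\ref{prop:system}.
\item Run Alg.~\ref{alg:walk} on it.
\end{enumerate}
\end{algo}

\subparagraph*{Time complexity.}
Step 2 takes time $n^{\mu+o(1)}$, and the other steps take time $\Ot(n^2)$. The proof of Thm.~\ref{thm:main} is completed in \S\ref{app:main}. A single value can be found without step 2.

\begin{proposition}[Single values and short filtrations]\label{prop:single}
One value of $\cupl_k(\Xf)$ can be computed in time $\Ot(mn)$, and all values in time $\Ot(Nmn)$, w.h.p. In particular, the cup-length of a complex with $n$ simplices can be computed in time $\Ot(n^2)$.
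\end{proposition}

\begin{remark}[Vietoris--Rips filtrations]
For $r$ points and fixed $k$ we have $n=O(r^{k+1})$, so Thm.~\ref{thm:main} gives time $O(r^{2.147(k+1)})$. On the $(k+1)$-skeleton, the bounds of \cite{CMSZ} and \cite{DR} are $O(r^{k^2+5k+6})$ and $O(r^{4(k+2)})$. For $k=2$, which suffices to see the cup product of a torus, the exponents $20$ and $16$ become less than $6.45$. To include the top degree of the truncated complex as well, apply Thm.~\ref{thm:main} to the whole skeleton, in time $O(r^{2.147(k+2)})$.
\end{remark}

\begin{remark}[The remaining gap]\label{rmk:open}
Only step 2 separates Alg.~\ref{alg:main} from nearly quadratic time. An exponent below $2$, even for one value, would give a subquadratic singularity test for sparse matrices over $\Z_2$, and we know of none. Indeed, in the spirit of \cite{EP}, let $A$ be a square matrix with $w$ non-zero entries and no zero row or column. Take a wedge with one circle per column, and for each row attach a disk along the circles in its support. This space has a triangulation with $O(w)$ simplices (see \S\ref{app:hard}). It has $\Hf^1=\ker A$ and $\Hf^2=\operatorname{coker}A$, so its cup-length is zero exactly when $A$ is invertible.
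\end{remark}

\appendix

\section{Tools from linear algebra}\label{app:tools}

We use the following known results.

\begin{description}
\item[(T1)] \cite{Sch,Zip} A non-zero polynomial of degree $h$ over $F$ vanishes at a uniformly random point with probability at most $h/|F|$.

\item[(T2)] \cite{Wie,KS} The minimal polynomial of an $s\times s$ matrix over $F$ can be computed with $O(s)$ matrix-vector products and $O(s^2)$ further operations, with failure probability $O(s/|F|)$.

\item[(T3)] \cite[Thm.~2.4 of the arXiv version]{CK} An invertible $n\times n$ matrix over a finite field with $n^{1+o(1)}$ non-zero entries can be inverted by a Las Vegas algorithm in an expected $n^{\mu+o(1)}$ operations. With classical matrix multiplication and $\Ot(n)$ non-zero entries, the bound is $\Ot(n^{2.5})$ \cite{EGGSV}.

\item[(T4)] \cite{DPS} Every matrix $A$ has a \emph{rank profile matrix}. This is a $0/1$ matrix of the same shape, with at most one $1$ in each row and column, whose upper-left submatrices have the same ranks as those of $A$. If $A$ has at most $s$ rows and columns, it can be computed deterministically in $s^{\omega+o(1)}$ operations. Its non-zero rows give the rank profile of $A$.
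\end{description}

In (T3), smaller matrices are padded with an identity block, and $O(\log n)$ restarts turn the expected time into a bound that holds w.h.p. Every randomized subroutine below is called polynomially many times, so a union bound controls the total failure probability. A run that exceeds its time bound is stopped.

Sampling from the kernel of a sparse matrix is due to Kaltofen and Saunders \cite{KS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:kernel}
Let $A$ be an $r\times s$ matrix over $F$ with $w$ non-zero entries. In $O(s(r+s+w))$ operations one can produce a vector that is uniform in $\ker A$, conditionally on an event of probability $1-O(s/|F|)$.
\end{lemma}

\begin{proof}
Let $\rho=\rank A$. Put $G=\operatorname{diag}(y)A^{\mathsf T}\operatorname{diag}(x)A$ for uniform $x\in F^r$ and $y\in F^s$. By the Cauchy--Binet formula, the sum of the principal $\rho\times\rho$ minors of $G$ is
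\[
\sum_{|I|=|J|=\rho}\det(A_{I,J})^2\prod_{i\in I}x_i\prod_{j\in J}y_j .
\]
This is a non-zero polynomial of degree $2\rho$, so its value is non-zero with probability at least $1-2s/|F|$. In that case $0$ has algebraic multiplicity at most $s-\rho$ as an eigenvalue of $G$. Since $\ker A\subseteq\ker G$ has dimension $s-\rho$, it is the whole generalized kernel of $G$.

Use (T2) to find the minimal polynomial $T^eg(T)$ of $G$, where $g(0)\ne0$. The operator $g(G)$ is invertible on the generalized kernel and zero on the other primary components. So its image is $\ker A$. Apply it to a uniform vector by Horner's rule. In total we use $O(s)$ products with $G$, each costing $O(r+s+w)$.
\end{proof}

\section{Proofs for \S\ref{sec:function} (spanning systems)}

\begin{proof}[Proof of Prop.~\ref{prop:criterion}]
Restriction of cochains preserves products. By multilinearity and the first condition on a spanning system, $w\mapsto[w|_{\X_b}]$ maps $W^{\ell,p}_b$ onto $\Mf^{\ell,p}_b$. Thus the rank in question is the rank of $w\mapsto[w|_{\X_a}]$ on $W^{\ell,p}_b$.

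Over a field, $\Hf^p(\X_a)$ is dual to $\Hf_p(\X_a)$. By the second condition, $[w|_{\X_a}]=0$ if and only if $\langle w,\gamma\rangle=0$ for all $\gamma\in\Gamma_a$. This proves the first claim.

If a product of more than $\ell$ classes is non-zero, then so is the product of its first $\ell$ factors. Hence $\cupl_k(\Xf)([a,b])\ge\ell$ if and only if the above rank is positive for some $p\le k$, which is \eqref{eq:witness}.
\end{proof}

\section{Proofs and details for \S\ref{sec:diagram} (minimal cup-length diagram)}

\subsection{The diagram and Alg.~\ref{alg:walk}}

Write $\kappa:=\cupl_k(\Xf)$.

\begin{proof}[Proof of Prop.~\ref{prop:min}]
If $J\supseteq I$ and $J\in\mathcal M_\ell$, then $\kappa(I)\ge\kappa(J)\ge\ell$. Conversely, if $\kappa(I)=\ell\ge1$, then $I$ lies in a member of $\mathcal M_\ell$. This gives the formula.

Now let $I\in\mathcal M_\ell$. Every $J\supsetneq I$ has $\kappa(J)<\ell\le\kappa(I)$. If $g$ satisfies the formula, then $g(J)\le\kappa(J)<\kappa(I)$ for these $J$, which forces $g(I)=\kappa(I)$. In particular all such functions agree at $I$.
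\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:walk}]
Fix $\ell$. A witness for $[a,b]$ in \eqref{eq:witness} is also a witness for the interval $[\lambda(\gamma),\min_h\lambda(u_h)]\supseteq[a,b]$. So every member of $\mathcal M_\ell$ has the form $[a_i,b_j]$. Distinct maximal intervals have distinct right ends, and hence $|\mathcal M_\ell|\le q$.

\emph{Correctness with exact tests.}
Call $(i,j)$ \emph{good} if $a_i\le b_j$ and $\kappa([a_i,b_j])\ge\ell$. Suppose that the test in step 3(b) is replaced by an exact test of goodness. We claim the following invariant: for every good pair $(i',j')$ with $i'<i$ or $j'<j$, the interval $[a_{i'},b_{j'}]$ lies in a recorded interval.
\begin{itemize}
\item In case (a), no pair $(i',j)$ with $i'\ge i$ is good.
\item In case (b), the intervals of all good pairs $(i',j)$ with $i'\ge i$ lie in the one just recorded.
\item In case (c), no pair $(i,j')$ with $j'\ge j$ is good, by monotonicity of $\kappa$.
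\end{itemize}
So the invariant is preserved. At termination it applies to all good pairs. Since only good pairs are recorded, the maximal recorded intervals form $\mathcal M_\ell$.

\emph{Failure probability.}
View $\langle\pi^\ell_b,c_a\rangle$ as a polynomial in the random coefficients. It has degree at most $\ell+1$, and the coefficient of $x_{1,u_1}\cdots x_{\ell,u_\ell}y_\gamma$ is $\langle u_1\smile\dots\smile u_\ell,\gamma\rangle$. By Prop.~\ref{prop:criterion}, it is a non-zero polynomial exactly when $\kappa([a,b])\ge\ell$.

The runs with exact tests make at most $2qk$ tests in total, and these tests do not depend on the random choices. By (T1), all of them are answered correctly except with probability $2qk(k+1)/|F|$. If so, the actual runs coincide with the exact ones.

\emph{Cost.}
Running sums give all $c_a$ and $z^h_b$ in $O(kqn)$ operations. There are at most $kq$ products $\pi^\ell_b=\pi^{\ell-1}_b\smile z^\ell_b$, each costing $O(kn)$. Each test costs $O(n)$.
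\end{proof}

\subsection{From the rank profile to a spanning system}

Let $B$ be an independent set of rows with a dual family, and let $v_j$ be as in \eqref{eq:v}. Then $d_fv_j=0$ for $f\in B$, and every $z\in C$ satisfies $z=\sum_jz_jv_j+\sum_{f\in B}(d_fz)u_f$. Therefore, for every $B'\subseteq B$,
\begin{equation}\label{eq:ann}
\{z\in C: d_fz=0\text{ for all }f\in B'\}=\spn\bigl(\{v_1,\dots,v_n\}\cup\{u_f:f\in B\setminus B'\}\bigr).
\end{equation}
Since the rows in $B$ have at most $(k+2)n$ non-zero entries, computing all $v_j$ costs $O(kn^2)$.

\begin{proof}[Proof of Prop.~\ref{prop:system}]
Let $Z_t=\{z\in C:d_ez=0\text{ for all }e\in\X_t\}$. This is a graded subspace, consisting of the cochains that restrict to cocycles of $\X_t$. Every cocycle of $\X_t$ of degree at most $k$ extends by zero to a member of $Z_t$.

The rows indexed by $\X_t$ form an initial segment, so they are spanned by those in $P\cap\X_t$. By \eqref{eq:ann}, $Z_t$ is spanned by the $v_j$ and the $u_f$ with $\ent(f)>t$. These are exactly the cochains with label at least $t$. Hence $U_t$ spans the positive-degree part of $Z_t$, which gives the first condition.

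For $e\notin P$, the unique expression of $d_e$ in the basis $P$ is $d_e=\sum_{f\in P}(d_eu_f)d_f$. It involves only rows $f$ preceding $e$, by the definition of $P$. It involves only $f$ with $\dim f=\dim e$, because boundaries of simplices of different dimensions have disjoint supports. So $\gamma_e$ is a homogeneous cycle of $\X_{\ent(e)}$.

If $c=\sum_ec_e\,e$ is a cycle of $\X_t$ with degree in $\{1,\dots,k\}$, then $c-\sum_{e\notin P}c_e\gamma_e$ is a cycle supported on $P$. It vanishes, since the rows in $P$ are independent. This gives the second condition.

There are at most $2n$ cochains before splitting by degree, and at most $n$ cycles. Each of the at most $n^2$ coefficients $d_eu_f$ costs $O(k)$.
\end{proof}

\subsection{Computing the rank profile}

\begin{proof}[Proof of Lem.~\ref{lem:extend}]
Let $E$ be the set of rows, $I$ the current independent set and $\rho=\rank E-|I|$ its deficiency. Put $r=|E\setminus I|$ and $H_r=1+\frac12+\dots+\frac1r$. If $r=0$ we stop. Otherwise we perform the following round.
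\begin{enumerate}
\item Choose $j\in\{1,\dots,r\}$ with probability $1/(jH_r)$, and then a uniform $j$-element set $S\subseteq E\setminus I$.
\item Let $J$ be the set of $e\in S$ that are not in the span of $(I\cup S)\setminus\{e\}$. Replace $I$ by $I\cup J$.
\end{enumerate}

A row $e\in S$ lies in $J$ exactly when every linear dependency among the rows $I\cup S$ has coefficient zero at $e$. Thus a dependency among $I\cup J$ is supported on $I$, and $I\cup J$ is independent.

To find $J$, sample one uniform dependency among $I\cup S$ by Lem.~\ref{lem:kernel}, in time $\Ot(n^2)$. Its coefficient at $e\in J$ is zero, and its coefficient at $e\in S\setminus J$ is uniform in $F$. So w.h.p.\ its zeros in $S$ are exactly $J$. It therefore suffices to analyze the process in which $J$ is always found correctly.

Take a uniformly random ordering of $E\setminus I$. Let $\beta_j$ be the probability that its $j$-th row lies outside the span of $I$ and the first $j-1$ rows. Every ordering has exactly $\rho$ such positions, so $\sum_j\beta_j=\rho$. By symmetry, the expectation of $|J|$ given $j$ is $j\beta_j$. Hence
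\[
\mathbb E|J|=\sum_{j=1}^r\frac{j\beta_j}{jH_r}=\frac{\rho}{H_r}\ge\frac{\rho}{H_{|E|}} .
\]
After $T$ rounds the expected deficiency is at most $|E|\exp(-T/H_{|E|})$. By Markov's inequality, it is zero w.h.p.\ for a suitable $T=O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:dual}]
Let $B$ be the independent set. Since $|B|\le n$, the submatrix $D_B$ of these rows is sparse. Apply Lem.~\ref{lem:extend} to its transpose, starting from the empty set. This gives a set $Q$ of columns such that $D_{B,Q}$ is invertible. Invert it by (T3). The columns of the inverse, extended by zero outside $Q$, form a dual family.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:profile}]
\emph{Step 1: any set of $O(n)$ rows of $D$.}
Put $s=\lceil n^{x_0}\rceil$. Split the rows into $h=O(n/s)$ consecutive blocks $E_1,\dots,E_h$, each of size at most $s$. Let $B_0=\emptyset$. For $i=1,\dots,h$, use Lem.~\ref{lem:extend} to extend $B_{i-1}$ to a maximal independent subset $B_i$ of $B_{i-1}\cup E_i$. By induction, $B_i$ is a basis for the span of $E_1\cup\dots\cup E_i$. This takes time $\Ot(n^3/s)=\Ot(n^\mu)$.

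Compute one dual family $(u_f)$, for $B_h$. Each $e\in E_i$ satisfies $d_e=\sum_{f\in B_i}(d_eu_f)d_f$. So the matrix
\[
A_i=(d_eu_f)_{e\in E_i,\ f\in B_i\setminus B_{i-1}}
\]
gives coordinates for the rows of $E_i$ modulo the span of all earlier blocks. Consequently, the desired rank profile meets $E_i$ in the rank profile of $A_i$.

Each $A_i$ has at most $s$ rows and columns, and each entry costs $O(k)$. By (T4), all these profiles cost $n^{1-x_0+x_0\omega+o(1)}$. A square matrix product splits into $n^{1-x_0}$ rectangular ones, so $\omega\le1-x_0+\omega(x_0)$. Using $\omega\ge2$, we obtain, as in \cite{CK},
\[
1-x_0+x_0\omega=\omega-(1-x_0)(\omega-1)\le\omega-(1-x_0)\le\omega(x_0)=\mu .
\]
This already proves the proposition when $m=n$.

\emph{Step 2: all $m$ rows.}
We use the sampling argument of \cite{KKT,Kar}. Let $R_0$ be the set of all rows, and obtain $R_{i+1}$ from $R_i$ by keeping each row independently with probability $1/2$. W.h.p.\ we reach the empty set after $O(\log n)$ steps. We compute the profiles of these sets in reverse order.

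Suppose the profile $P'$ of $R_{i+1}$ is known. Call $e\in R_i$ \emph{light} if $d_e\notin\spn\{d_f:f\in P',\ f<e\}$. All members of $P'$ are light, so every other row of $R_i$ that is not light lies in the span of earlier light rows. Thus $R_i$ and its set of light rows have the same profile.

To count the light rows, scan $R_i$ in order, tossing the coin for each row when it is reached. Whether a row is light is determined before its coin is tossed. Every light row that is kept enters $P'$, and $|P'|\le n$. Having more than $8n$ light rows therefore requires at most $n$ successes in $8n$ fair trials, which has probability $e^{-\Omega(n)}$.

To find the light rows, compute a dual family for $P'$ and the corresponding $v_j$. Choose independent uniform $x_j,y_f\in F$ and put
\[
z_e=\sum_{j=1}^nx_jv_j+\sum_{f\in P',\ f\ge e}y_fu_f .
\]
There are at most $n+1$ different vectors $z_e$, and running sums give them in $O(n^2)$ operations. By \eqref{eq:ann}, $z_e$ is uniform in the annihilator of $\{d_f:f\in P',\ f<e\}$. So $d_ez_e$ is zero if $e$ is not light, and uniform in $F$ if $e$ is light. Evaluating all these numbers costs $O(km)=\Ot(n^2)$ and identifies the light rows w.h.p.

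Step 1, applied to the light rows, now gives the profile of $R_i$. There are $O(\log n)$ levels, each taking time $n^{\mu+o(1)}$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main} and the other results in \S\ref{sec:mainalg}}\label{app:main}

\begin{proof}[Proof of Prop.~\ref{prop:zero}]
Work first over $\Q$. Let $P$ be the rank profile of $D$, and choose $Q$ with $\Delta:=\det D_{P,Q}\ne0$. Form the spanning system $(U,\Gamma)$ from the columns of $D_{P,Q}^{-1}$, as in Prop.~\ref{prop:system}. Every minor of $D$ has absolute value at most $(k+2)^n$. By Cramer's rule, multiplying any member of the system by $\Delta$ gives a vector of integers with $\Ot(n)$ bits each.

For each $\ell\le k$ and each $I\in\mathcal M_\ell$, choose one witness \eqref{eq:witness}. By Prop.~\ref{prop:walk} there are $\Ot(n)$ of them. Each gives a non-zero integer $\Delta^{\ell+1}\langle u_1\smile\dots\smile u_\ell,\gamma\rangle$ with $\Ot(n)$ bits. Only $\Ot(n^2)$ primes divide $\Delta$ or one of these integers. Let $\mathsf p$ be any other prime.

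Modulo $\mathsf p$, the rows in $P$ remain independent. Every other row remains a combination of earlier rows in $P$, since the denominators of the coefficients divide $\Delta$. Thus $P$ is also the rank profile over $\Z_{\mathsf p}$. By Prop.~\ref{prop:system}, $(U,\Gamma)$ reduces to a spanning system over $\Z_{\mathsf p}$.

Evaluations that vanish over $\Q$ also vanish modulo $\mathsf p$. So, by Prop.~\ref{prop:criterion}, no value of $\cupl_k$ increases. The chosen witnesses remain non-zero, so by monotonicity no value decreases.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Run Alg.~\ref{alg:main}. In characteristic zero, there are $\Omega(n^{c'}/\log n)$ primes to choose from, so by Prop.~\ref{prop:zero} step 1 preserves the answer w.h.p. For fast matrix multiplication we then use fixed bilinear algorithms over $\Q$, which reduce modulo every sufficiently large prime.

By Prop.~\ref{prop:profile} and Lem.~\ref{lem:dual}, step 2 is correct w.h.p.\ and takes time $n^{\mu+o(1)}$. By Props.~\ref{prop:system} and \ref{prop:walk}, steps 3 and 4 return $\dmin_k(\Xf)$ w.h.p.\ in time $\Ot(n^2)$.

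For $k=\dim\X$ we have $N\le n$. By Prop.~\ref{prop:min}, all values are then obtained in time $\Ot(n^2)$ from
\[
\kappa([a,b])=\max\bigl\{\dmin(\Xf)([a,b]),\ \kappa([a-1,b]),\ \kappa([a,b+1])\bigr\},
\]
where terms with indices out of range are omitted.

With classical matrix multiplication, use the second bound in (T3) and take $s=\lceil\sqrt n\rceil$ in the proof of Prop.~\ref{prop:profile}. The basis extensions and inversions cost $\Ot(n^{2.5})$, and the dense blocks cost $\Ot(ns^2)=\Ot(n^2)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:single}]
Choose $F$ as in Alg.~\ref{alg:main}. The space $Z_b$ is the kernel of a submatrix of $D$. By Lem.~\ref{lem:kernel}, we can sample $k$ independent uniform members of it in time $\Ot(mn)$. Let $z^1,\dots,z^k$ be their positive-degree parts. In the same way, sample a uniform member $c$ of the space of cycles of $\X_a$ in degrees $1,\dots,k$.

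Take coordinates with respect to homogeneous bases of these spaces. By the proof of Prop.~\ref{prop:criterion}, the multilinear polynomial $\langle z^1\smile\dots\smile z^\ell,c\rangle$ is non-zero exactly when $\cupl_k(\Xf)([a,b])\ge\ell$. By (T1), evaluating it for $\ell=1,\dots,k$ gives the value w.h.p.

For all values, draw the samples once for each of the $N$ indices. The evaluations for all pairs cost $\Ot(N^2n)\le\Ot(Nmn)$.
\end{proof}

\section{Persistent cup modules}\label{app:modules}

\begin{proof}[Proof of Thm.~\ref{thm:modules}]
Here $k=\dim\X$, so $N\le m=n$. The non-zero rows $P$ and columns $Q$ of the rank profile matrix of $D$ index a row basis and a column basis, so $D_{P,Q}$ is invertible. By (T4), dense inversion and Prop.~\ref{prop:system}, we obtain a spanning system of size $\Ot(n)$ in deterministic time $n^{\omega+o(1)}$.

There are $\Ot(1)$ pairs $(\ell,p)$. Fix one and write $W_b=W^{\ell,p}_b$, so that $W_1\supseteq\dots\supseteq W_N$. A \emph{generating list} is a list of labelled vectors in which, for every $b$, those with label at least $b$ span $W_b$.

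\emph{From a generating list to the barcode.}
Suppose we have a generating list of length $\Ot(n)$. Sort it by decreasing label, and sort $\Gamma$ by increasing label. Compute the matrix of pairings between the two lists and its rank profile matrix, in time $n^{\omega+o(1)}$. For each entry $1$ whose column label $a'$ is at most its row label $b'$, output $[a',b']$.

By Prop.~\ref{prop:criterion} and (T4), for $a\le b$ the rank of $\Mf^{\ell,p}_b\to\Mf^{\ell,p}_a$ is the number of entries $1$ with $a'\le a$ and $b'\ge b$. This is the number of output intervals containing $[a,b]$. These ranks determine the barcode, so the output is correct. Finally, $\cupl(\Xf)(I)\ge\ell$ if and only if $I$ lies in a bar of some $\Mf^{\ell,p}$.

\emph{A deterministic generating list.}
Put $L_1=U$. Given $L_\ell$, form the $\Ot(n^2)$ products $w\smile u$ with $w\in L_\ell$ and $u\in U$, in time $\Ot(n^3)$. Label each by the smaller label of its two factors, and sort by decreasing label. Let $L_{\ell+1}$ be the rank profile of this list. It has at most $n$ members.

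Passing to the profile preserves the span of every initial segment. By induction, the members of $L_\ell$ with label at least $b$ span $\bigoplus_pW^{\ell,p}_b$. They are homogeneous, so those of degree $p$ form a generating list.

To find the profile, process $n$ products at a time, placing them after the at most $n$ vectors kept so far. This takes $\Ot(n)$ applications of (T4), for a total of $n^{\omega+1+o(1)}$.

\emph{A randomized generating list.}
Work over $F$. A \emph{sample at $b$} is the degree-$p$ part of a product of $\ell$ independent uniform members of $\spn U_b$. We label it by $b$, and it lies in $W_b$. Let $W'\subsetneq W_b$ be a fixed subspace, and choose a linear functional vanishing on $W'$ but not on $W_b$. Its value on the sample is a non-zero polynomial of degree $\ell$ in the random coefficients. By (T1),
\begin{equation}\label{eq:escape}
\Pr[\text{the sample lies in }W']\le\ell/|F| .
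\end{equation}

Initially all indices $b$ are \emph{active}. In round $i=0,1,\dots$, draw $2^i$ new samples at every active index. Sort all samples drawn so far by decreasing label, breaking ties by order of creation, and compute their rank profile. Deactivate $b$ if one of its new samples is not in the profile. Stop when no index is active.

The profile has at most $n$ members, so at most $n/2^i$ indices survive round $i$. Hence there are $O(\log n)$ rounds, and each draws at most $2n$ samples. The random linear combinations needed in a round are obtained by $\ell$ matrix products. So the total time is $n^{\omega+o(1)}$.

For correctness, reveal the new samples of a round in their sorted order, which does not depend on their values. When a new sample at $b$ is reached, the span $W'\subseteq W_b$ of its predecessors is already determined. By \eqref{eq:escape} and a union bound, w.h.p.\ no sample falls in its space $W'$ unless $W'=W_b$. In that case, when $b$ is deactivated, the samples with label at least $b$ span $W_b$. The final list is therefore a generating list, of length $O(n\log n)$.
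\end{proof}

\section{Complexity of the diagram associated to representative cocycles}\label{app:hard}

We recall the definition from \cite{CMSZ}. Take representative cocycles of positive degree for bars $I_1,\dots,I_\ell$, and let $b$ be the smallest right end of these bars. The \emph{support} of their product is the set of $t\le b$ for which it restricts to a non-zero class of $\X_t$. The value $\dsig(\Xf)(I)$ is the largest $\ell$ for which some such product has support exactly $I$, or $0$ if there is none.

The \emph{$k$-orthogonal vectors problem} has as input $k$ sets $V_1,\dots,V_k$, each of $r$ vectors in $\{0,1\}^g$, where $g=\lceil\log^2r\rceil$. It asks whether one can choose a vector from each set so that their coordinatewise product is zero. Under SETH it has no randomized $O(r^{k-\varepsilon})$ algorithm for any $\varepsilon>0$ \cite{Wil,VW}.

We also use the following triangulation. To attach a disk along a closed edge path $p_0,\dots,p_{L-1}$ with $L\ge3$, add new vertices $o,w_0,\dots,w_{L-1}$. Then add the triangles $\{p_i,p_{i+1},w_i\}$, $\{p_{i+1},w_i,w_{i+1}\}$ and $\{o,w_i,w_{i+1}\}$, with indices modulo $L$. This adds $O(L)$ simplices.

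\begin{proof}[Proof of Thm.~\ref{thm:hard}]
\emph{Upper bound.}
Compute a spanning system, and the random cycles $c_t$ of Alg.~\ref{alg:walk} for all $t$, in time $O(n^3)$. There are $O(n^k)$ products $\pi$ of at most $k$ representatives, and each costs $O(n)$ operations. For $t\le b$, with $b$ as above, $\langle\pi,c_t\rangle$ is uniform in $F$ if $t$ is in the support of $\pi$, and zero otherwise. Since $k$ is fixed, we may take $F$ large enough that all $O(n^{k+1})$ possible tests are correct w.h.p. The support is empty or an interval ending at $b$. Binary search finds it with $O(\log n)$ tests, each costing $O(n)$ operations.

\emph{Lower bound.}
Take an instance of $k$-orthogonal vectors. Regard the sets $V_h$ as disjoint, and give every vector $v$ an extra coordinate $v_0=1$. Let $T_0,\dots,T_g$ be copies of a fixed triangulated $k$-torus whose coordinate circles through the base point are subcomplexes. Let $S_v$ be a triangulated circle for each vector $v$. Define a filtration as follows.
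\begin{itemize}
\item $\X_1$ is the wedge of $T_1,\dots,T_g$ and all the $S_v$.
\item $\X_2=\X_1\vee T_0$.
\item $\X_3$ has one more disk for each $0\le c\le g$ and $1\le h\le k$. Its boundary runs through the $h$-th coordinate circle of $T_c$, and then through every $S_v$ with $v\in V_h$ and $v_c=1$.
\end{itemize}
The complex $\X_3$ has dimension $k$ and $n=O(rg)$ simplices.

Let $\theta_{c,h}$ and $s_v$ form the basis of $\Hf^1(\X_2)$ dual to the coordinate circles and the $S_v$. Restriction identifies $\Hf^1(\X_3)$ with the classes that vanish on the boundaries of the disks. This subspace has the basis
\[
\eta_v=s_v+\sum_{c=0}^gv_c\,\theta_{c,h}\qquad(v\in V_h,\ 1\le h\le k).
\]
So in degree one we may choose the following representatives: $\eta_v$ for the bars $[1,3]$, then $\theta_{c,h}$ with $c\ge1$ for the bars $[1,2]$, and $\theta_{0,h}$ for the bars $[2,2]$. Each of these cocycles can be written down in time $\Ot(n)$, extending over a disk by integrating along its boundary. Choose any representatives in higher degrees, in time $n^{\omega+o(1)}$ \cite{MS}. Call the resulting family $\bsigma$.

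Consider a product of $k$ representatives whose support contains $3$. Its factors have degree one, so it has the form $\eta_{v^1}\smile\dots\smile\eta_{v^k}$ with $v^i\in V_{h_i}$. Its restriction to $T_c$ is
\[
v^1_c\cdots v^k_c\;\theta_{c,h_1}\smile\dots\smile\theta_{c,h_k}.
\]
This is non-zero exactly when the $h_i$ are distinct and all $v^i_c$ equal $1$. A class of degree $k$ on $\X_1$ or $\X_2$ is determined by its restrictions to the tori. Hence the product is non-zero on $\X_2$ if and only if it uses one vector from each set. In that case it is zero on $\X_1$ if and only if these vectors are orthogonal in the original coordinates.

Products of more than $k$ representatives vanish. Therefore $\dsig(\Xf)([2,3])=k$ if and only if the instance has a solution. An $O(n^{k-\varepsilon})$ algorithm for the diagram would solve the instance in time $r^{\max\{k-\varepsilon,\,\omega\}+o(1)}$. Since $\omega<3\le k$, this contradicts SETH.
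\end{proof}

\end{document}
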